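\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\q}{\mathrm{q}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tensor norms of three-player XOR games}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the commuting operator bias of a three-player XOR game can exceed its tensor product bias by an arbitrarily large factor, and that no algorithm computes the tensor product bias to within any constant factor. Both results come from a construction that turns an arbitrary two-player game into a trilinear form whose norm, in either model, is the square root of the value of the game up to a logarithmic factor.
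\end{abstract}
\maketitle

\section{Introduction}

This paper shows that Tsirelson's theorem on correlation Bell inequalities \cite{tsirelson} has no three-party analogue, even up to a multiplicative constant. Let $u_1,u_2,\dots$ be the canonical generators of $C^*(\bb F_\infty)$. Tsirelson's theorem says that the minimal and maximal C*-tensor norms agree on real linear combinations of the elements $u_i\otimes u_j$, and that their common value is given by a semidefinite program. In the language of \cite{chtw}, the tensor product bias and the commuting operator bias of a two-player XOR game are equal and easy to compute. For three players, the two biases are the minimal and maximal norms of an element
$$\sum_{i,j,k}T_{i,j,k}\,u_i\otimes u_j\otimes u_k.$$
We prove that their ratio is unbounded (Theorem \ref{th_gap}), and that no algorithm approximates the first of them to within any constant factor (Theorem \ref{th_undec}). In particular, there is no computable bound on the dimension that three players need in order to achieve a fixed fraction of the optimal bias.

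Several other features of the two-player theory are known to fail for three players; a survey is given in \cite{pv}. P\'erez-Garc\'ia, Wolf, Palazuelos, Villanueva and Junge \cite{pwpvj} showed that the tensor product bias is not bounded by a multiple of the classical bias, and Bri\"et and Vidick \cite{bv} gave a simpler and quantitatively stronger construction. Bri\"et and Palazuelos \cite{bp} answered a question of Pisier \cite[Problem 21.3]{pisier} by showing that the symmetrised completely bounded norm, which dominates both biases, is not equivalent to the tensor product bias. As they point out, their upper estimate also holds for commuting operators, so it does not separate the two biases. On the algorithmic side, NP-hardness of approximation goes back to Vidick \cite{vidick}, and a new proof has recently been given in \cite{fyzz}. In the opposite direction, Bene Watts and Helton \cite{bwh} proved that a three-player XOR game with a perfect commuting operator strategy has a perfect finite dimensional one, and that this can be decided in polynomial time.

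For two-player games with arbitrary rules, the two models were separated by Ji, Natarajan, Vidick, Wright and Yuen \cite{jnvwy}, and we use their theorem as an input. The difficulty lies in transferring the separation to XOR games without losing its size. An average of boundedly many tests is of little use for this purpose, since passing one of the tests already secures a fixed fraction of the bias. We construct instead a single trilinear form whose norm is, up to a logarithmic factor, the square root of the value of the given game (Theorem \ref{th_main}). The construction is the same in both models and makes no assumption on the game.

The method is to attach to each winning configuration of the game its own matrix of Clifford generators. The entries of these matrices record the configuration in mutually orthogonal states, and this gives the lower bound. For the upper bound, the commutation of the players allows a certain functional to be estimated both by an operator norm and by the norm of a partial transpose. On products of Clifford factors, partial transposition amounts to rotating a complex parameter through a right angle, as was observed for fermionic Gaussian states by Eisler and Zimbor\'as \cite{ez}. The two estimates therefore control one polynomial along two perpendicular lines. A harmonic measure argument then gives the Khintchine type inequality on which the proof rests (Theorem \ref{th_cliff}).

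Some ingredients of the construction are borrowed. Recovering an answer from its parities is the Fourier sampling of Bernstein and Vazirani \cite{bernstein}. The use of Pauli matrices as questions, in place of a quantum register, comes from \cite{bv}. A square root relation between bias and value occurs in the work of Regev and Vidick \cite{rv} on games with quantum questions.

\section{Nonlocal Game Preliminaries}\label{s_prel}

We begin by fixing notation and stating the results on games that will be used. We write $[n]=\{1,\dots,n\}$, and denote standard basis vectors by $e_k$ and matrix units by $e_{k,l}$. Logarithms are natural, and averages $\bb E$ over finite sets are uniform. If $\cl M$ is a von Neumann algebra and $Y=\sum e_{k,l}\otimes y_{k,l}\in M_N\otimes\cl M$, the \emph{partial transpose} of $Y$ is
$$Y^\Gamma=\sum e_{l,k}\otimes y_{k,l}.$$

\begin{definition}
A finite family $(a_t)$ of operators is \emph{bicontractive} if $\sum_t a_t^*a_t\le 1$ and $\sum_t a_ta_t^*\le 1$.
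\end{definition}

Let $(\chi_t)$ be an orthonormal family of real functions on a finite probability space, let $f$ be an operator valued function on that space, and put $a_t=\bb E(\chi_t f)$. Expanding $\bb E(g^*g)\ge0$ and $\bb E(gg^*)\ge0$ for $g=f-\sum\chi_ta_t$ gives the Bessel inequalities
\begin{equation}\label{eq_bessel}
\sum_t a_t^*a_t\le \bb E(f^*f),\qquad \sum_t a_ta_t^*\le \bb E(ff^*).
\end{equation}

By a \emph{$\qc$-system} we mean a tuple of mutually commuting von Neumann algebras on a Hilbert space $H$. It is a \emph{$\q$-system} if $H$ is a tensor product of finite dimensional spaces and the algebras are the full matrix algebras of the factors. Throughout, $\tau$ stands for either $\q$ or $\qc$. If the algebras of a $\tau$-system are tensored with matrix algebras, each acting on its own additional space, the result is again a $\tau$-system.

\begin{definition}
For a finite real tensor $T=(T_{\alpha,\beta,\kappa})$, let
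$$\|T\|_\tau=\sup\Big\|\sum_{\alpha,\beta,\kappa}T_{\alpha,\beta,\kappa}\,R_\alpha S_\beta W_\kappa\Big\|,$$
where the supremum is over all $\tau$-systems $(\cl A,\cl B,\cl C)$ and all contractions $R_\alpha\in\cl A$, $S_\beta\in\cl B$, $W_\kappa\in\cl C$.
\end{definition}

A contraction $R$ is a corner of the selfadjoint contraction $\left(\begin{smallmatrix}0&R\\R^*&0\end{smallmatrix}\right)$, which is in turn a corner of a selfadjoint unitary in $M_4(\cl A)$. Hence the supremum does not change if we allow only unitaries, or only selfadjoint unitaries. This has two consequences. First, $\|T\|_\q$ and $\|T\|_\qc$ are the minimal and maximal norms of $\sum T_{\alpha,\beta,\kappa}\,u_\alpha\otimes u_\beta\otimes u_\kappa$. Second, if $\sum|T_{\alpha,\beta,\kappa}|=1$, they are the \emph{tensor product bias} and the \emph{commuting operator bias} of the following XOR game. The questions $(\alpha,\beta,\kappa)$ are asked with probability $|T_{\alpha,\beta,\kappa}|$, each player answers with a sign, and the players win if the product of their answers is the sign of $T_{\alpha,\beta,\kappa}$. The bias is the supremum of the probability of winning minus the probability of losing. Since we are concerned with ratios, we shall not normalise $T$.

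A \emph{two-player game} $G$ consists of finite question sets $\mathsf X,\mathsf Y$, finite answer sets $\mathsf A,\mathsf B$, a probability distribution $\mu$ on $\mathsf X\times\mathsf Y$, and a rule $V(x,y,a,b)\in\{0,1\}$. Its values are
\begin{equation}\label{eq_value}
\omega_\tau(G)=\sup\Big\|\sum_{x,y,a,b}\mu(x,y)V(x,y,a,b)\,P_{x,a}Q_{y,b}\Big\|.
\end{equation}
Here $(\cl A,\cl B)$ ranges over $\tau$-systems, and $P_{x,a}\in\cl A$ and $Q_{y,b}\in\cl B$ are positive, with $\sum_aP_{x,a}\le1$ and $\sum_bQ_{y,b}\le1$. By Naimark dilation inside matrix algebras over $\cl A$ and $\cl B$, one obtains the same supremum from projections whose sums equal $1$.

We say that $G$ has \emph{size $n$} if all four sets equal $[n]$ and $n\ge2$ is a power of $2$. Any game can be brought to this form, without changing its values, by adding questions that are never asked and answers that always lose.

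The next two theorems are needed only in Section \ref{s_cons}.

\begin{theorem}[\cite{jnvwy}]\label{th_mip}
\
\begin{enumerate}
\item There is a two-player game $G$ with $\omega_\q(G)\le 1/2$ and $\omega_\qc(G)=1$.
\item There is an algorithm that assigns to each Turing machine a two-player game $G$, with rational $\mu$, such that $\omega_\q(G)=1$ if the machine halts on the empty input and $\omega_\q(G)\le1/2$ otherwise.
\end{enumerate}
\end{theorem}

The \emph{anchored game} $G_\perp$ is obtained from $G$ by replacing each of the two questions, independently and with probability $1/2$, by a new symbol $\perp$. The players win whenever $\perp$ is asked. In the game $G_\perp^k$ they play $k$ independent copies of $G_\perp$ at once and must win all of them. Product strategies show that $\omega_\tau(G)=1$ implies $\omega_\tau(G_\perp^k)=1$. The following is a special case of the parallel repetition theorem of Bavarian, Vidick and Yuen.

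\begin{theorem}[\cite{bvy}]\label{th_rep}
There are absolute constants $C_0,c_0>0$ such that, whenever $\omega_\q(G)\le1/2$ and $k\ge1$,
$$\omega_\q(G_\perp^k)\le C_0\exp\Big(-\frac{c_0k}{\log(2|\mathsf A||\mathsf B|)}\Big).$$
\end{theorem}

\section{A Khintchine Inequality via Partial Transposition}\label{s_cliff}

By a \emph{Clifford family} we mean a family of real symmetric matrices $\gamma_1,\dots,\gamma_M$ with $\gamma_s\gamma_t+\gamma_t\gamma_s=2\delta_{s,t}1$. If $(a_t)$ is bicontractive, the norm of $\sum\gamma_t\otimes a_t$ can be as large as $\sqrt M$. We show in this section that a contractive functional which is also controlled by the partial transpose takes a value of order at most $\log M$ on such an element.

The first lemma is the dual form of the noncommutative Khintchine inequality of Lust-Piquard and Pisier \cite{lpp}. We include the truncation argument of Haagerup and Musat \cite{hm}, which produces a function with values in the given algebra.

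\begin{lemma}\label{l_khin}
Let $a_1,\dots,a_M$ be selfadjoint elements of a von Neumann algebra $\cl M$ with $\sum a_t^2\le1$. There is a function $F$ from $\{-1,1\}^M$ to the selfadjoint part of $\cl M$ such that $\|F(\eps)\|\le\sqrt3$ for all $\eps$, and $a_t=\bb E_\eps\,\eps_tF(\eps)$ for all $t$.
\end{lemma}
\begin{proof}
Let $Z=\sum\eps_ta_t$. Since $(a_sa_t-a_ta_s)^*(a_sa_t-a_ta_s)\ge0$,
\begin{align*}
\bb EZ^4&=\Big(\sum_ta_t^2\Big)^2+\sum_{s\ne t}(a_sa_t^2a_s+a_sa_ta_sa_t)\\
&\le 1+2\sum_{s\neq t}a_sa_t^2a_s\le3.
\end{align*}
Let $Z'$ be the truncation of $Z$ to $[-\sqrt3/2,\sqrt3/2]$, defined by the functional calculus. The scalar inequality $(|x|-K)_+\le x^2/(4K)$ gives $\bb E(Z-Z')^2\le\bb EZ^4/12\le1/4$. By \eqref{eq_bessel}, the elements $a_t'=a_t-\bb E(\eps_tZ')$ satisfy $\sum(2a_t')^2\le1$. Repeat the argument with $(2a'_t)$ in place of $(a_t)$, and sum the resulting geometric series.
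\end{proof}

\begin{lemma}\label{l_poly}
Let $M\ge2$, and let $f$ be a polynomial such that, for all $s\in\bb R$,
$$|f(\ii s)|\le(1+s^2/M)^{M/2}\quad\mbox{and}\quad|f(s)|\le M(1+s^2/M)^{M/2}.$$
Then $|f'(0)|\le36\log M$.
\end{lemma}
\begin{proof}
We first bound $f$ on the unit disc. The map $z\mapsto z^2$ takes each open quadrant conformally onto a half-plane. In this coordinate, $\log|f|$ is subharmonic, grows at most logarithmically, and is at most $\log M+\frac M2\log(1+|x|/M)$ at each boundary point $x\in\bb R$. It is therefore dominated by the Poisson integral of the latter function.

Let $\xi$ be a standard Cauchy random variable. If $|z|=1$ and $z^2=x+\ii y$, we obtain
\begin{align*}
\log|f(z)|&\le\log M+\frac M2\,\bb E\log\Big(1+\frac{|x+y\xi|}M\Big)\\
&\le\log M+\frac12+\frac M2\,\bb E\log\Big(1+\frac{|\xi|}M\Big).
\end{align*}
As $\bb P(|\xi|>r)\le\min\{1,1/r\}$,
$$M\,\bb E\log\Big(1+\frac{|\xi|}M\Big)=\int_0^\infty\frac{\bb P(|\xi|>r)}{1+r/M}\,dr\le1+\log(1+M).$$
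Thus $\log|f|\le\log M+1+\frac12\log(1+M)\le4\log M$ on the closed unit disc.

On the segment $[-\ii,\ii]$ we have the better bound $\log|f|\le1/2$. In the right half of the disc, the harmonic measure of the semicircle at the point $z$ is
$$\frac2\pi\arg\frac{1+\ii z}{1-\ii z}\le\frac4\pi\arcsin|z|\le2|z|,$$
and the left half is symmetric. Hence $\log|f(z)|\le\frac12+8|z|\log M$ for $|z|\le 1$. Cauchy's estimate on the circle of radius $1/(8\log M)$ now gives $|f'(0)|\le8e^{3/2}\log M\le36\log M$.
\end{proof}

\begin{theorem}\label{th_cliff}
Let $M\ge2$ be a power of $2$, let $\gamma_1,\dots,\gamma_M\in M_N$ be a Clifford family, and let $\cl M$ be a von Neumann algebra. Suppose that a linear functional $\phi$ on $M_N\otimes\cl M$ satisfies
\begin{equation}\label{eq_two}
|\phi(Y)|\le\|Y\|\quad\mbox{and}\quad|\phi(Y)|\le\frac M2\,\|Y^\Gamma\|
\end{equation}
for all $Y$. Then, for every bicontractive family $(a_t)_{t=1}^M$ in $\cl M$,
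$$\Big|\phi\Big(\sum_{t=1}^M\gamma_t\otimes a_t\Big)\Big|\le125\log M.$$
\end{theorem}
\begin{proof}
Write $X=\sum\gamma_t\otimes a_t$. Assume first that each $a_t$ is selfadjoint and $\|a_t\|\le M^{-1/2}$. Put
$$Y(z)=\prod_{t=1}^M(1+z\gamma_t\otimes a_t)=\sum_{g\subseteq[M]}z^{|g|}\,\gamma_g\otimes a_g,$$
where $\gamma_g=\prod_{t\in g}\gamma_t$, $a_g=\prod_{t\in g}a_t$, and all products are taken in increasing order. Each $\gamma_t\otimes a_t$ is selfadjoint, so
\begin{equation}\label{eq_imag}
\|Y(\ii s)\|\le(1+s^2/M)^{M/2},\qquad s\in\bb R.
\end{equation}
Transposition reverses the order of the factors of $\gamma_g$. If $|g|=k$, it therefore multiplies $\gamma_g$ by
$$(-1)^{k(k-1)/2}=\frac{1-\ii}2\,\ii^k+\frac{1+\ii}2\,(-\ii)^k.$$
This yields the following version, with operator coefficients, of the identity in \cite{ez}:
$$Y(z)^\Gamma=\frac{1-\ii}2\,Y(\ii z)+\frac{1+\ii}2\,Y(-\ii z).$$
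By \eqref{eq_imag}, $\|Y(s)^\Gamma\|\le\sqrt2(1+s^2/M)^{M/2}$ for real $s$. Now \eqref{eq_two} shows that $f(z)=\phi(Y(z))$ satisfies the hypotheses of Lemma \ref{l_poly}. Since $f'(0)=\phi(X)$, we get $|\phi(X)|\le36\log M$. This estimate holds for every Clifford family of length $M$ in $M_N$.

Next assume that the $a_t$ are selfadjoint and $\sum a_t^2\le1$, and let $F$ be given by Lemma \ref{l_khin}. For $\eps\in\{-1,1\}^M$, put $\gamma(\eps)=M^{-1/2}\sum\eps_t\gamma_t$. Let $h_1,\dots,h_M$ be the rows of an $M\times M$ Hadamard matrix, and let $\eps h_r$ denote the coordinatewise product. For fixed $r$, the vector $\eps h_r$ is uniformly distributed, so
$$X=\sqrt M\;\bb E_\eps\,\gamma(\eps)\otimes F(\eps)=\bb E_\eps\sum_{r=1}^M\gamma(\eps h_r)\otimes\frac{F(\eps h_r)}{\sqrt M}.$$
For fixed $\eps$, the vectors $\eps h_1,\dots,\eps h_M$ are orthogonal, so $(\gamma(\eps h_r))_r$ is a Clifford family. The first part of the proof gives $|\phi(X)|\le36\sqrt3\log M$.

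Finally, for any bicontractive family,
$$\sum_t({\rm Re}\,a_t)^2+\sum_t({\rm Im}\,a_t)^2=\frac12\sum_t(a_t^*a_t+a_ta_t^*)\le1.$$
The previous case applies to the real and imaginary parts separately, and $72\sqrt3<125$.
\end{proof}

We shall also need to split a matrix with bicontractive entries into a contraction and the partial transpose of a contraction.

\begin{lemma}\label{l_split}
Let $\cl A\subseteq\cl B(H)$ be a von Neumann algebra, and suppose that the entries of $U\in M_d(\cl A)$ form a bicontractive family. Then $U=U'+U''$ for some $U',U''\in M_d(\cl A)$ such that
\begin{enumerate}
\item $\|U'\|\le1$ and $\|(U'')^\Gamma\|\le1$;
\item $Z^*Z\le U^*U$ and $ZZ^*\le UU^*$ for $Z=U'$ and for $Z=U''$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U=\Upsilon|U|$ be the polar decomposition, and let $\Pi$ be the spectral projection of $|U|$ for $(1,\infty)$. Put $U'=U(1-\Pi)$ and $U''=U\Pi$. Then (2) holds and $\|U'\|\le1$.

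Write $U''=AB$, where $B=(\Pi|U|)^{1/2}$ and $A=\Upsilon B$. As $\Pi|U|\le|U|^2$, we have $B^*B\le U^*U$ and $AA^*\le UU^*$. Summing the diagonal entries gives $\sum_{s,r}B_{s,r}^*B_{s,r}\le1$ and $\sum_{l,s}A_{l,s}A_{l,s}^*\le1$. Hence, for $\xi,\eta\in H^d$,
\begin{align*}
|\langle(U'')^\Gamma\xi,\eta\rangle|
&=\Big|\sum_{l,r,s}\langle B_{s,r}\xi_l,A_{l,s}^*\eta_r\rangle\Big|\\
&\le\Big(\sum_{l,r,s}\|B_{s,r}\xi_l\|^2\Big)^{1/2}\Big(\sum_{l,r,s}\|A_{l,s}^*\eta_r\|^2\Big)^{1/2}\le\|\xi\|\,\|\eta\|.\qedhere
\end{align*}
\end{proof}

\section{Two-Player Games as Trilinear Forms}\label{s_main}

Throughout this section, $G$ is a two-player game of size $n$. Let $I$ and $J$ be the sets of question-answer pairs of the two players, and put
$$c_{i,j}=\sqrt{\mu(x,y)V(x,y,a,b)},\qquad i=(x,a)\in I,\quad j=(y,b)\in J.$$
The operator in \eqref{eq_value} is then $\sum_{i,j}c_{i,j}^2P_iQ_j$. Set
$$d=n^3,\qquad M=n^4d^2=n^{10},\qquad N=2^M,$$
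and identify $[M]$ with the set of quadruples $t=(i,j,k,l)\in I\times J\times[d]\times[d]$.

Consider the real Clifford algebra on $M$ anticommuting generators of square $1$. Its ordered monomials, indexed by the subsets $g\subseteq[M]$, form a basis, which we declare to be orthonormal. Let $\gamma_g\in M_N$ be the matrix of left multiplication by the monomial with index $g$, and write $\gamma_t=\gamma_{\{t\}}$. Each $\gamma_g$ is a signed permutation matrix, and $(\gamma_t)$ is a Clifford family. If $\gamma_t(h,g)$ denotes the $(h,g)$-entry of $\gamma_t$, then
\begin{equation}\label{eq_reg}
\sum_h\gamma_t(h,g)\,\gamma_h=\gamma_t\gamma_g.
\end{equation}
In what follows, $k,l,r$ range over $[d]$, and $g,h$ range over the subsets of $[M]$.

\begin{definition}
Let $(\cl A,\cl B,\cl C)$ be a $\tau$-system. A triple of families
$$u=(u^i_{l,r})\subseteq\cl A,\qquad v=(v^j_g)\subseteq\cl B,\qquad w=(w_{k,r,h})\subseteq\cl C$$
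is \emph{admissible} if
\begin{enumerate}
\item $(u^{(x,a)}_{l,r})_{a,l,r}$ is bicontractive for every $x$;
\item $(v^{(y,b)}_g)_{b,g}$ is bicontractive for every $y$;
\item $(w_{k,r,h})_{k,r,h}$ is bicontractive.
\end{enumerate}
\end{definition}

For such families, define
\begin{equation}\label{eq_lambda}
\Lambda(u,v,w)=\frac1{\sqrt d}\sum_{t=(i,j,k,l)}c_{i,j}\sum_{r,g,h}\gamma_t(h,g)\;u^i_{l,r}\,v^j_g\,w_{k,r,h}.
\end{equation}

We obtain an XOR game from $\Lambda$ by a linear substitution. Let $\cl E\subseteq\{-1,1\}^n$ be the set of rows of an $n\times n$ Hadamard matrix. Let $\Sigma\subseteq M_d$ consist of the $d^2$ tensor products of the matrices
$$\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
The functions $\eps\mapsto\eps_a$ are orthonormal on $\cl E$, and the functions $\sigma\mapsto\sqrt d\,\sigma_{l,r}$ are orthonormal on $\Sigma$. The three players receive questions of the form $(x,\eps,\sigma)$, $(y,\eps,g)$ and $(\sigma,h)$, respectively. Given operators $R$, $S$, $W$ indexed by these questions, put
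\begin{equation}\label{eq_subst}
\begin{aligned}
u^{(x,a)}_{l,r}&=\sqrt d\;\,\bb E_{\eps,\sigma}\;\eps_a\,\sigma_{l,r}\,R_{x,\eps,\sigma},\\
v^{(y,b)}_g&=N^{-1/2}\;\bb E_\eps\;\eps_b\,S_{y,\eps,g},\\
w_{k,r,h}&=\sqrt{d/N}\;\,\bb E_\sigma\;\sigma_{k,r}\,W_{\sigma,h}.
\end{aligned}
\end{equation}
After this substitution, \eqref{eq_lambda} is a trilinear expression in $R$, $S$, $W$ with real coefficients. We let $T_G$ be the tensor of these coefficients. The three question sets have $n^8$, $n^2N$ and $n^6N$ elements, so each has at most $4^{n^{10}}$ elements.

\begin{theorem}\label{th_main}
For every two-player game $G$ of size $n$, and for $\tau\in\{\q,\qc\}$,
$$\sqrt{\omega_\tau(G)}\;\le\;\|T_G\|_\tau\;\le\;4000\,(\log n)\,\sqrt{\omega_\tau(G)}.$$
\end{theorem}

The main step towards the upper bound is the next proposition.

\begin{proposition}\label{p_half}
Let $(u,v,w)$ be an admissible triple in a $\tau$-system, and let $U^i=(u^i_{l,r})_{l,r}\in M_d(\cl A)$. If $\|(U^i)^\Gamma\|\le1$ for every $i\in I$, then
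$$\|\Lambda(u,v,w)\|\le2000\,(\log n)\,\sqrt{\omega_\tau(G)}.$$
\end{proposition}
\begin{proof}
Write $\omega=\omega_\tau(G)$, and put
$$P_i=\sum_{l,r}(u^i_{l,r})^*u^i_{l,r},\qquad Q_j=\sum_g(v^j_g)^*v^j_g,\qquad D_j=\sum_ic_{i,j}^2P_i.$$
The families $(P_i)$ and $(Q_j)$ are allowed in \eqref{eq_value}. We have
\begin{equation}\label{eq_three}
\sum_jD_jQ_j\le\omega,\qquad D_j\le\omega,\qquad\sum_{i,j}c_{i,j}^2\le n^2\omega.
\end{equation}
The first inequality is the definition of $\omega$. The second follows by replacing $Q_j$ with $1$ and all the other $Q_{j'}$ with $0$. The third follows by replacing every $P_i$ and $Q_j$ with $1/n$. In particular, $\Lambda=0$ if $\omega=0$, so we may assume that $\omega>0$.

We now construct the data for Theorem \ref{th_cliff}. Let $L$ be the disjoint union of $J$ and $[d]\times[d]$, and let $\cl M=\cl B(\bb C^L)\otimes\cl A$. For $t=(i,j,k,l)$, define
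$$b_t=\frac{c_{i,j}}{\sqrt d}\sum_re_{(k,r),j}\otimes u^i_{l,r}\in\cl M.$$
Then
$$D:=\sum_tb_t^*b_t=\sum_je_{j,j}\otimes D_j.$$
On the other hand, $\sum_tb_tb_t^*$ is supported on the indices $(k,r)$. It is block diagonal with respect to $k$, and each of its blocks equals
$$\frac1d\sum_{i,j}c_{i,j}^2\Big(\sum_lu^i_{l,r}(u^i_{l,r'})^*\Big)_{r,r'}=\frac1d\sum_{i,j}c_{i,j}^2\,(U^i)^\Gamma\big((U^i)^\Gamma\big)^*.$$
By the hypothesis and \eqref{eq_three}, $\sum_tb_tb_t^*\le n^2\omega/d=\omega/n$. Put
$$\Delta=\Big(D+\frac\omega n1\Big)^{1/2},\qquad a_t=b_t\Delta^{-1}.$$
The family $(a_t)$ is bicontractive, because $\Delta^{-1}D\Delta^{-1}\le1$ and $\Delta^{-2}\le n/\omega$. Moreover, $\|\Delta\|\le\sqrt{2\omega}$ by \eqref{eq_three}.

Fix unit vectors $\psi,\psi'\in H$, and define vectors in $\bb C^N\otimes\bb C^L\otimes H$ by
$$\zeta=\sum_{g,j}e_g\otimes e_j\otimes v^j_g\psi,\qquad\eta=\sum_{h,k,r}e_h\otimes e_{(k,r)}\otimes w_{k,r,h}^*\psi'.$$
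Let
$$\phi(Y)=\frac1{\sqrt{2\omega}}\,\big\langle Y(1\otimes\Delta)\zeta,\eta\big\rangle,\qquad Y\in M_N\otimes\cl M.$$
Comparison with \eqref{eq_lambda} shows that
\begin{equation}\label{eq_phi}
\langle\Lambda(u,v,w)\psi,\psi'\rangle=\Big\langle\Big(\sum_t\gamma_t\otimes b_t\Big)\zeta,\eta\Big\rangle=\sqrt{2\omega}\;\phi\Big(\sum_t\gamma_t\otimes a_t\Big).
\end{equation}

It remains to verify \eqref{eq_two}. Since $w$ is bicontractive, $\|\eta\|\le1$. Since $D_j$ commutes with $\cl B$ and $\sum_jQ_j\le n$,
$$\|(1\otimes\Delta)\zeta\|^2=\sum_j\Big\langle\Big(D_j+\frac\omega n\Big)Q_j\psi,\psi\Big\rangle\le2\omega.$$
Thus $|\phi(Y)|\le\|Y\|$.

For the second inequality, let $Z=Y(1\otimes\Delta)$. Then $Z^\Gamma=Y^\Gamma(1\otimes\Delta)$, so $\|Z^\Gamma\|\le\sqrt{2\omega}\,\|Y^\Gamma\|$. Fix $j$, $k$ and $r$, and let $z_{h,g}\in\cl A$ be the entry of $Z$ in row $(h,(k,r))$ and column $(g,j)$. The three algebras commute, so the contribution of $(j,k,r)$ to $\langle Z\zeta,\eta\rangle$ is
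$$\sum_{g,h}\big\langle z_{h,g}\,v^j_g\psi,\;w_{k,r,h}^*\psi'\big\rangle=\sum_{g,h}\big\langle z_{h,g}\,w_{k,r,h}\psi,\;(v^j_g)^*\psi'\big\rangle.$$
The matrix whose $(g,h)$-entry is $z_{h,g}$ is a corner of $Z^\Gamma$. By admissibility, the vectors $(w_{k,r,h}\psi)_h$ and $((v^j_g)^*\psi')_g$ have norm at most $1$. Hence the contribution has modulus at most $\|Z^\Gamma\|$. There are $n^2d^2=n^8$ triples $(j,k,r)$, and therefore
$$|\phi(Y)|\le n^8\,\|Y^\Gamma\|\le\frac M2\,\|Y^\Gamma\|.$$

Theorem \ref{th_cliff} and \eqref{eq_phi} now give
$$|\langle\Lambda(u,v,w)\psi,\psi'\rangle|\le125\sqrt{2\omega}\,\log M\le2000\,(\log n)\sqrt\omega.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
We start with the upper bound. Let $R$, $S$, $W$ be families of contractions in a $\tau$-system. By \eqref{eq_bessel}, the triple $(u,v,w)$ defined in \eqref{eq_subst} is admissible. Apply Lemma \ref{l_split} to each $U^i$, and let $u=u'+u''$ be the resulting decomposition of the entries. Summing the diagonal entries in part (2) of the lemma shows that $(u',v,w)$ and $(u'',v,w)$ are admissible.

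Proposition \ref{p_half} applies directly to $(u'',v,w)$. For $(u',v,w)$, replace every operator in the three families by its adjoint, keeping its indices. The new triple is admissible. The partial transpose of its $i$th matrix is the adjoint of $(U^i)'$, which is a contraction, so Proposition \ref{p_half} applies to it. The value of $\Lambda$ on the new triple is $\Lambda(u',v,w)^*$, because the coefficients in \eqref{eq_lambda} are real and the algebras commute. Adding the two estimates gives $\|T_G\|_\tau\le4000(\log n)\sqrt{\omega_\tau(G)}$.

For the lower bound, let $(P_{x,a})$ and $(Q_{y,b})$ be projection valued measures in a $\tau$-system $(\cl A,\cl B)$ on $H$, and let $\psi\in H$ be a unit vector. We work on
$$H\otimes(\bb C^d\otimes\bb C^d)\otimes(\bb C^N\otimes\bb C^N).$$
The first player holds $\cl A$ and the first copy of $\bb C^d$, the second holds $\cl B$ and the first copy of $\bb C^N$, and the third holds the two remaining factors. They use the unitaries
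$$R_{x,\eps,\sigma}=\sum_a\eps_aP_{x,a}\otimes\sigma,\qquad S_{y,\eps,g}=\sum_b\eps_bQ_{y,b}\otimes\gamma_g,\qquad W_{\sigma,h}=\sigma\otimes\gamma_h.$$
With this choice, \eqref{eq_subst} becomes
$$u^i_{l,r}=\frac{P_i\otimes e_{l,r}}{\sqrt d},\qquad v^j_g=\frac{Q_j\otimes\gamma_g}{\sqrt N},\qquad w_{k,r,h}=\frac{e_{k,r}\otimes\gamma_h}{\sqrt{dN}}.$$
Let $\Phi_m=m^{-1/2}\sum_se_s\otimes e_s\in\bb C^m\otimes\bb C^m$. Then
$$\frac1d\sum_r(e_{l,r}\otimes e_{k,r})\Phi_d=\frac1{\sqrt d}\,e_l\otimes e_k.$$
Each $\gamma_g$ is real orthogonal, so $\gamma_g\otimes\gamma_g$ fixes $\Phi_N$. By \eqref{eq_reg},
$$\frac1N\sum_{g,h}\gamma_t(h,g)(\gamma_g\otimes\gamma_h)\Phi_N=\frac1N\sum_g(\gamma_g\otimes\gamma_t\gamma_g)\Phi_N=(1\otimes\gamma_t)\Phi_N.$$
Consequently, $\Lambda(u,v,w)$ maps the unit vector $\psi\otimes\Phi_d\otimes\Phi_N$ to
$$\frac1d\sum_{t=(i,j,k,l)}c_{i,j}\,P_iQ_j\psi\otimes(e_l\otimes e_k)\otimes(1\otimes\gamma_t)\Phi_N.$$
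The vectors $(1\otimes\gamma_t)\Phi_N$ are orthonormal, since $\gamma_s\gamma_t$ has trace zero when $s\ne t$. It follows that
$$\|T_G\|_\tau^2\ge\sum_{i,j}c_{i,j}^2\,\|P_iQ_j\psi\|^2=\Big\langle\sum_{i,j}c_{i,j}^2P_iQ_j\psi,\psi\Big\rangle.$$
The supremum of the right hand side is $\omega_\tau(G)$.
\end{proof}

\section{Separation and Undecidability}\label{s_cons}

Under parallel repetition, the value of a game decreases exponentially while the logarithm of its size grows only linearly. The loss in Theorem \ref{th_main} can therefore be absorbed.

\begin{theorem}\label{th_gap}
There is a constant $c>0$ with the following property. For every sufficiently large $m$, there is a three-player XOR game $T$ with at most $m$ questions per player such that
$$\|T\|_\qc\ge(\log m)^c\,\|T\|_\q.$$
\end{theorem}
\begin{proof}
Let $G$ be the game in Theorem \ref{th_mip}(1), and let $n_0$ be a power of $2$ that bounds the sizes of the question and answer sets of $G_\perp$. Regard $G_\perp^k$ as a game of size $n=n_0^k$, and let $T_k$ be the associated tensor. By Theorems \ref{th_rep} and \ref{th_main}, there is $\theta>0$ such that, for all large $k$,
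$$\|T_k\|_\qc\ge1\qquad\mbox{and}\qquad\|T_k\|_\q\le4000\sqrt{C_0}\,(\log n)\,n^{-2\theta}\le n^{-\theta}.$$
Given $m$, take the largest $k$ for which $4^{n^{10}}\le m$. If $m$ is large, then $\log m<(n_0n)^{10}\log4\le n^{11}$. The normalisation of $T_k$ has the required property with $c=\theta/11$.
\end{proof}

\begin{corollary}\label{c_norms}
Let $p\ge3$. The minimal and maximal norms on the algebraic tensor product of $p$ copies of $C^*(\bb F_\infty)$ are not equivalent on the real linear span of the elements $u_{i_1}\otimes\cdots\otimes u_{i_p}$.
\end{corollary}
\begin{proof}
The case $p=3$ is Theorem \ref{th_gap}. Tensoring with further copies of the unitary $u_1$ changes neither norm.
\end{proof}

\begin{theorem}\label{th_undec}
Let $K\ge1$. No algorithm, given a three-player XOR game $T$ with rational entries, returns a rational number $\beta$ with $\|T\|_\q\le\beta\le K\|T\|_\q$.
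\end{theorem}
\begin{proof}
Suppose that such an algorithm exists. By homogeneity, it applies to all rational tensors. Fix a rational $\delta>0$ with $2K\delta<1-\delta$.

Given a Turing machine, compute the game $G$ in Theorem \ref{th_mip}(2), and choose $n_0$ as in the proof of Theorem \ref{th_gap}. We may take $C_0$ and $c_0$ to be rational, and so we can find $k$ with
$$4000\sqrt{C_0}\;k(\log n_0)\exp\Big(-\frac{c_0k}{2\log(2|\mathsf A||\mathsf B|)}\Big)<\delta.$$
Let $T$ be the tensor associated with $G_\perp^k$. By Theorems \ref{th_rep} and \ref{th_main}, $\|T\|_\q\ge1$ if the machine halts, and $\|T\|_\q\le\delta$ otherwise.

The entries of $T$ are explicit algebraic numbers, so we can compute a rational tensor $T'$ within $\ell^1$-distance $\delta$ of $T$. Then $\|T'\|_\q\ge1-\delta$ in the first case, and $\|T'\|_\q\le2\delta$ in the second. The algorithm distinguishes these cases and thus decides the halting problem, a contradiction.
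\end{proof}

\begin{corollary}\label{c_dim}
Let $K\ge1$. There is no computable function $f$ such that every three-player XOR game $T$ with $m$ questions per player has a strategy with local dimensions at most $f(m)$ and bias at least $\|T\|_\q/K$.
\end{corollary}
\begin{proof}
The optimal bias in bounded dimension is positive, and a search over finite nets computes it to any accuracy. A computable $f$ would therefore allow us to approximate $\|T\|_\q$ to within a factor $2K$, contrary to Theorem \ref{th_undec}.
\end{proof}

\begin{remark}
The quantity $\|T\|_\q$ is the jointly completely bounded norm of $T$ as a trilinear form on $\ell^\infty$. Pisier's question \cite[Problem 21.3]{pisier} proposed a particular description of this norm up to a constant, and that description was disproved in \cite{bp}. Theorem \ref{th_undec} rules out every description of it, up to a constant, by a computable quantity.
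\end{remark}

\begin{remark}
The ratio in Theorem \ref{th_gap} is a power of $\log m$ because the Clifford algebra on $M$ generators has dimension $2^M$. We do not know whether it can be a power of $m$. Our argument also gives no information about games whose commuting operator bias is close to $1$, a regime in which \cite{bwh} suggests that the behaviour may be different.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bvy}
M.~Bavarian, T.~Vidick and H.~Yuen,
\newblock Anchored parallel repetition for nonlocal games,
\newblock \textit{SIAM J. Comput.} 51 (2022), 214--253.

\bibitem{bwh}
A.~Bene Watts and J.~W.~Helton,
\newblock 3XOR games with perfect commuting operator strategies have perfect tensor product strategies and can be decided in polynomial time,
\newblock \textit{Comm. Math. Phys.} 400 (2023), 731--791.

\bibitem{bernstein}
E.~Bernstein and U.~Vazirani,
\newblock Quantum complexity theory,
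\newblock \textit{SIAM J. Comput.} 26 (1997), 1411--1473.

\bibitem{bp}
J.~Bri\"et and C.~Palazuelos,
\newblock Failure of the trilinear operator space Grothendieck theorem,
\newblock \textit{Discrete Anal.} (2019), Paper No.~8.

\bibitem{bv}
J.~Bri\"et and T.~Vidick,
\newblock Explicit lower and upper bounds on the entangled value of multiplayer XOR games,
\newblock \textit{Comm. Math. Phys.} 321 (2013), 181--207.

\bibitem{chtw}
R.~Cleve, P.~H{\o}yer, B.~Toner and J.~Watrous,
\newblock Consequences and limits of nonlocal strategies,
\newblock \textit{Proc. 19th IEEE Conference on Computational Complexity} (2004), 236--249.

\bibitem{ez}
V.~Eisler and Z.~Zimbor\'as,
\newblock On the partial transpose of fermionic Gaussian states,
\newblock \textit{New J. Phys.} 17 (2015), 053048.

\bibitem{fyzz}
H.~Fu, N.~Yu, X.~Zhang and T.~Zhao,
\newblock LIN-MIP$^*$ = RE,
\newblock \textit{preprint (arXiv:2612.47621)}.

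\bibitem{hm}
U.~Haagerup and M.~Musat,
\newblock On the best constants in noncommutative Khintchine-type inequalities,
\newblock \textit{J. Funct. Anal.} 250 (2007), 588--624.

\bibitem{jnvwy}
Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright and H.~Yuen,
\newblock MIP$^*$ = RE,
\newblock \textit{arXiv:2001.04383}, 2020.

\bibitem{lpp}
F.~Lust-Piquard and G.~Pisier,
\newblock Non commutative Khintchine and Paley inequalities,
\newblock \textit{Ark. Mat.} 29 (1991), 241--260.

\bibitem{pv}
C.~Palazuelos and T.~Vidick,
\newblock Survey on nonlocal games and operator space theory,
\newblock \textit{J. Math. Phys.} 57 (2016), 015220.

\bibitem{pwpvj}
D.~P\'erez-Garc\'ia, M.~M.~Wolf, C.~Palazuelos, I.~Villanueva and M.~Junge,
\newblock Unbounded violation of tripartite Bell inequalities,
\newblock \textit{Comm. Math. Phys.} 279 (2008), 455--486.

\bibitem{pisier}
G.~Pisier,
\newblock Grothendieck's theorem, past and present,
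\newblock \textit{Bull. Amer. Math. Soc.} 49 (2012), 237--323.

\bibitem{rv}
O.~Regev and T.~Vidick,
\newblock Quantum XOR games,
\newblock \textit{ACM Trans. Comput. Theory} 7 (2015), Art.~15.

\bibitem{tsirelson}
B.~S.~Tsirelson,
\newblock Quantum analogues of the Bell inequalities. The case of two spatially separated domains,
\newblock \textit{J. Soviet Math.} 36 (1987), 557--570.

\bibitem{vidick}
T.~Vidick,
\newblock Three-player entangled XOR games are NP-hard to approximate,
\newblock \textit{SIAM J. Comput.} 45 (2016), 1007--1063.

\end{thebibliography}
\end{document}
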